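\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sa}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large Soft-quark resummation in direct photon production\\[2mm]
and the large-$x$ gluon PDF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{quotation}
Fixed-target direct photon data probe the gluon distribution at large $x$,
where threshold logarithms must be resummed. The standard resummation covers
only the partonic channels that have a Born term. The other channels are
suppressed by one power of the moment variable $N$, but in proton-proton
collisions the valence-quark luminosity can make up for this power. We sum the
leading logarithms $\alpha\alpha_s^{n+1}\ln^{2n-1}\!N/N$ of the $qq$, $qq'$,
$q\bar q'$ and $gg$ channels to all orders, in closed form and at any fixed
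photon angle. To our knowledge this is the first resummation of soft-quark
threshold logarithms in a process with more than two coloured directions. The
Sudakov exponent acquires a new scale, it depends on the colour representation
of the recoiling jet, and amplitudes with different exponents interfere. We
derive the resulting correction to the gluon distribution extracted from
photon data.
\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

Predictions for heavy final states at hadron colliders need the gluon parton
distribution function (PDF) at large $x$, where it is poorly known. Direct
photon production gives access to this region through the Compton process
$qg\to\gamma q$. At fixed-target energies the partons collide close to
threshold, and the perturbative series contains large logarithms of the moment
variable $N$.

These logarithms were summed at next-to-leading logarithmic (NLL) accuracy in
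Refs.~\cite{LOS,CMN}, and for the fragmentation component in Ref.~\cite{dFV}.
Sato~\cite{Sato} used that theory, matched to next-to-leading order (NLO), to
reweight a PDF set with the UA6 $pp$ data~\cite{UA6}, and found a much smaller
gluon uncertainty. The resummation has been carried to NNLL and N$^3$LL
accuracy~\cite{BS,N3LL}. Isolated photon production is known at
NNLO~\cite{CEW} and has been used in a PDF fit~\cite{CRSW}.

All these resummations work at leading power in $1/N$. In the direct component
they leave the channels without a Born term, such as $uu\to\gamma X$, at fixed
order. Such channels are suppressed by $1/N$ at the partonic level. However,
the gluon PDF is expected to fall faster than the valence PDFs by a power of
$1-x$~\cite{BBS}, so that $g_N\sim u_N/N$. The $uu$ channel then enters the
$pp$ cross section at the same power as the Compton process. A similar
observation was made for fragmentation in Ref.~\cite{dFV}. No increase in the
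logarithmic accuracy at leading power supplies the missing terms.

The leading logarithms (LL) of these channels come from soft quarks. For
photon production they were computed at NLO in Ref.~\cite{vB1}, and a subset
of the higher orders was included through parton evolution in Ref.~\cite{vB2}.
Massive bosons with a jet have been studied at NLO~\cite{PS}. All-order
results exist for deep-inelastic scattering (DIS)~\cite{Vogt,Beneke,BSS},
semi-inclusive annihilation~\cite{SIA}, Drell-Yan and Higgs
production~\cite{LAV,vBVW}, and thrust~\cite{MSVZ,thrust}. Each of these
processes has only two coloured directions. For a process with a recoiling
jet, such channels are still listed as a goal in Ref.~\cite{Charg}.

Here we obtain the complete LL series of these channels for direct photons.
The main result is Eq.~(\ref{eq:main}). The idea of fixing a cross section by
pole cancellation between momentum regions, with the hard region as boundary
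condition, is taken from Refs.~\cite{Vogt,LAV,MRSTZ,Beneke}. The new steps are
the all-order soft-quark amplitude with several coloured directions,
Eq.~(\ref{eq:amp}), and the solution for the cross section,
Eq.~(\ref{eq:trial}). Section~\ref{sec:method} contains the derivation.
Section~\ref{sec:results} gives the resummed coefficient functions and their
effect on the gluon PDF, and Sec.~\ref{sec:conclusion} concludes.

\section{The resummation method}
\label{sec:method}

Consider $a(p_a)+b(p_b)\to\gamma(p_\gamma)+X$ without photon isolation. Let
$s=2p_a\cdot p_b$, $t=-2p_a\cdot p_\gamma$ and $u=-2p_b\cdot p_\gamma$. The
system $X$ has squared mass $s_4=s+t+u$. We write
$E\,d\hat\sigma/d^3p_\gamma=W/(16\pi^2s)$, so that a Born process has
$W=|M|^2\delta(s_4)$, and take moments at fixed $t$ and $u$:
\begin{equation}
\hat W_{ab}(N)=\int_0 ds_4\,e^{-Ns_4/Q^2}\,W_{ab},\qquad Q^2=-t-u .
\end{equation}
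We use $d=4-2\ep$ and the $\overline{\rm MS}$ scheme, set all scales equal to
$Q$, and define
\begin{equation}
a_s=\frac{\alpha_s}{4\pi},\quad L=\ln N,\quad \lambda=a_sL^2,\quad
\nu=N^\ep,\quad \kappa=\frac{2a_s}{\ep^2}.
\end{equation}
The Casimir $C_j$ is $C_F$ for a quark, $C_A$ for a gluon and zero for the
photon. We count $1/\ep$ and every large logarithm alike, and keep the terms
of highest total degree at each order in $a_s$. The running of the coupling
does not contribute to these terms.

The channels are $qq$, $qq'$, $q\bar q'$ (with $q'\ne q$), their charge
conjugates, and $gg$. In $gg$ we keep the part proportional to $\sum_qe_q^2$.
The remainder is proportional to $(\sum_qe_q)^2$ and contains the loop-induced
process $gg\to\gamma g$.

The derivation uses three standard inputs.
\begin{enumerate}
\item[(i)] Mass factorization: the poles of $\hat W$ are absorbed by the PDFs
and the photon fragmentation functions.
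\item[(ii)] Infrared factorization~\cite{IR}: an amplitude is a finite vector
in colour space multiplied by $\mathbf Z$. With $s_{jl}=2p_j\cdot p_l$, the
leading terms are
\begin{equation}
\ln\mathbf Z=-\frac{a_s}{\ep^2}\sum_jC_j
+\frac{2a_s}{\ep}\sum_{j<l}\T_j\cdot\T_l\,\ln\frac{Q^2}{s_{jl}} .
\label{eq:Z}
\end{equation}
Higher-loop anomalous dimensions are at most linear in the logarithms of the
soft and collinear limits used below, and so are subleading.
\item[(iii)] Expansion by regions~\cite{regions}: each loop lies in one of the
usual hard, collinear or soft regions, and gives a factor
$(Q^2/\text{scale}^2)^\ep$ with at most a double pole.
\end{enumerate}
As in Refs.~\cite{LAV,Beneke}, the completeness of these regions is a premise.
We do not assume that anything exponentiates beyond Eq.~(\ref{eq:Z}).
Exponentiation will follow from an elementary fact.

\medskip\noindent
\textbf{Lemma.} \emph{Let $p(x,y)$ be a polynomial whose monomials $x^jy^m$
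obey $j+2m\le D$. If $p(0,0)=0$ and $p(e^{\ep\ell},e^{\ep\ell'})=O(\ep^D)$ for
all $\ell,\ell'$, then $p=0$.}

\smallskip\noindent
To see this, expand $p$ in powers $(x-1)^j(y-1)^m$, which again obey
$j+2m\le D$. The second condition removes all terms with $j+m<D$. Only a
multiple of $(x-1)^D$ remains, and $p(0,0)=0$ removes it.

\paragraph{The two-quark amplitude.}
At lowest order $X$ consists of two quarks or antiquarks, $J$ and $k$. Let
$z=p_a\cdot p_k/p_a\cdot(p_k+p_J)$. We need the amplitude when $k$ is soft and
close in angle to $J$, that is, for $s_4/Q^2\ll z\ll1$.

A soft quark is emitted from an external leg $i$, which then enters the hard
$2\to2$ process $M_i$ as a different parton $i'$~\cite{vB1}. An incoming quark
becomes a gluon, an incoming gluon becomes a quark, and the photon is replaced
by an outgoing quark. The change $\Delta_i=C_{i'}-C_i$ is respectively
\begin{equation}
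\Delta_q=C_A-C_F,\qquad \Delta_g=C_F-C_A,\qquad \Delta_\gamma=C_F .
\end{equation}
The leg $J$ is never the emitter. In the quark channels no single parton has
the flavour of the pair $(J,k)$. In $gg$ the parent would be a gluon, and the
photon would have to couple to a closed quark loop. The tree amplitude
therefore tends to $z^{-1/2}\sum_iA_i$, with $i\in\{a,b,\gamma\}$ and $A_i$
independent of $z$ and $s_4$.

Let $\Pi_R$ project the pair on the colour representation $R$, and set
\begin{equation}
\delta_R=C_R-C_F,\qquad \xi=z^{-\ep},\qquad \eta=(zs_4/Q^2)^{-\ep}.
\end{equation}
We show that the leading terms of the amplitude are, to all orders,
\begin{align}
M=z^{-1/2}\sum_{i,R}\exp\Big\{-\frac\kappa2\Big[&C_a+C_b+C_F
+\Delta_i(1-\xi)^2\notag\\
&+\delta_R\,\xi^2+(C_F-\delta_R)\,\eta\Big]\Big\}\,\Pi_RA_i .
\label{eq:amp}
\end{align}

First we list the scales. At order $z^{-1/2}$ each collinear subgraph is
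joined to the hard one by a single physical parton. The line of $k$ is the
only soft fermion attached to a collinear subgraph, since each further
attachment costs a power of $z^{1/2}$. The soft couplings to the other legs
are eikonal. Collinear loops are thus scaleless except along the emitter,
where the scale is $s_{ik}\sim zQ^2$. Soft loops see only the directions of
the hard legs, so their scales are $s_{jk}s_{lk}/s_{jl}$. This is $zs_4$ if
$j$ or $l$ is $J$, and of order $z^2Q^2$ otherwise. Each loop therefore gives
$1$, $\xi$, $\xi^2$ or $\eta$. The $n$-loop term is $p(\xi,\eta)/\ep^{2n}$,
where $p$ obeys the degree bound of the lemma with $D=2n$.
Equation~(\ref{eq:amp}) has this form.

Next, the term $p(0,0)$ has only hard loops. It describes tree-level emission
from the on-shell amplitude $M_i$, whose leading poles are
$\exp[-\frac\kappa2(C_a+C_b+C_F+\Delta_i)]$ by Eq.~(\ref{eq:Z}). This agrees
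with Eq.~(\ref{eq:amp}) at $\xi=\eta=0$.

Finally, in the representation $R$ colour conservation gives
$2\T_k\cdot\T_J=\delta_R-C_F$ and $2\T_k\cdot(\T_a+\T_b)=-\delta_R-C_F$. Hence
\begin{equation}
\ln\mathbf Z=-\frac{a_s}{\ep^2}(C_a+C_b+2C_F)
-\frac{a_s}{\ep}\Big[(C_F+\delta_R)\ln\frac1z
+(C_F-\delta_R)\ln\frac{Q^2}{s_4}\Big].
\end{equation}
These are the poles of the exponent in Eq.~(\ref{eq:amp}), for every $i$. Both
the true amplitude and Eq.~(\ref{eq:amp}) are thus $\mathbf Z$ times a finite
vector. At the first order where they differ, the difference would be finite,
and the lemma makes it zero. This establishes Eq.~(\ref{eq:amp}).

The one-loop term can be checked separately. Equation~(2.18) of
Ref.~\cite{Beneke} gives $\kappa\Delta_i\xi$ for the collinear loop, and
$\kappa\,\T_j\cdot\T_k\,(Q^2s_{ij}/s_{ik}s_{jk})^\ep$ for soft exchange
between $k$ and a leg $j\neq i$. Neither involves any further leg. Summing
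over $j$, with $2\T_i\cdot\T_k=\Delta_i-C_F$, reproduces the $\eta$ term and
the term $-\frac\kappa2(\Delta_i+\delta_R)\xi^2$. With two coloured directions
$\delta_R=-\Delta_i$. The scale $z^2Q^2$ then drops out, leaving the
soft-quark Sudakov factor of Refs.~\cite{MSVZ,Beneke}.

\paragraph{The boundary condition.}
In the cross section each real or virtual loop has the scale $Q^2$, $Q^2/N$ or
$Q^2/N^2$, and gives $1$, $\nu$ or $\nu^2$. Counting NLO as $n=1$, the $n$th
order of $\hat W_{ab}$ is $p_n(\nu)/(N\ep^{2n-1})$ with $\deg p_n\le2n$. At
least one emission is real and cannot be hard, so $p_n(0)=0$. (A higher pole
would have no counterpart in the subtraction terms below, and is excluded by
the lemma.)

The term linear in $\nu$ has one collinear emission and otherwise only hard
loops. It is obtained by setting $\eta=0$ in Eq.~(\ref{eq:amp}) and using
$W=(16\pi^2)^{-1}\int dz\,[z(1-z)s_4/Q^2]^{-\ep}|M|^2$. Only the endpoints of
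the $z$ integral give the leading pole. Define
\begin{equation}
w^R_{ij}=\frac{s}{16\pi^2}\,{\rm Re}\,\langle A_i|\Pi_R|A_j\rangle,\qquad
w_i=\sum_Rw_{ii}^R,\qquad \Delta_{ij}=\frac{\Delta_i+\Delta_j}{2},
\end{equation}
averaged over initial and summed over final spins and colours. From now on,
sums over emitters include the choice of which quark is soft. For identical
quarks this choice cancels the symmetry factor. Since
$dz\,z^{-1-\ep}=-d\xi/\ep$,
\begin{equation}
\hat W_{ab}\Big|_{\nu^1}=-\frac{\nu}{N\ep}\,e^{-\kappa(C_a+C_b+C_F)}
\sum_{i,j,R}w_{ij}^R\int_0^1d\xi\,
e^{-\kappa[\Delta_{ij}(1-\xi)^2+\delta_R\xi^2]} .
\label{eq:bc}
\end{equation}

\paragraph{Mass factorization.}
Each change of parton identity costs $1/N$. At our power, therefore,
\begin{equation}
\hat W_{ab}=Z_aZ_b\Big[\omega_{ab}+\sum_i\omega_i\,Y_i\Big],\qquad
Z_j=e^{4a_sC_jL/\ep}.
\label{eq:mf}
\end{equation}
Here $\omega_{ab}$ is the finite coefficient function we want, $\omega_i$ is
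the $d$-dimensional coefficient function of the process $M_i$, and $Z_iY_i$ is
the transition function between $i$ and $i'$.

The leading-power cross section of the process $M_i$ is
$|M_i|^2B\,e^{\kappa\Delta_i(\nu^2-1)}$, where $|M_i|^2$ is the Born value and
\begin{equation}
B=\exp\big\{\kappa\big[(C_a+C_b)(\nu^2-1)-C_F(\nu-1)^2\big]\big\}.
\end{equation}
This is the $d$-dimensional form of the known LL result~\cite{CMN,dFV}. It
also follows from the lemma, because it has the right poles and the right hard
term at $\nu=0$. Removing its poles gives
\begin{equation}
\omega_i=|M_i|^2\frac{B\,G_i}{Z_aZ_b},\qquad
G_i=\exp\big[\kappa\Delta_i(\nu^2-1)-4a_s\Delta_iL/\ep\big].
\end{equation}

Rescaling leg $i$ by a fraction $x$ lowers $s_4$ by $(1-x)s_{iJ}$, where
$s_{aJ}=-u$, $s_{bJ}=-t$ and $s_{\gamma J}=s$. Its kernel is thus evaluated at
$N_i=Ns_{iJ}/s$. The collinear limit of the tree amplitude gives
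\begin{equation}
\frac{w_i}{N}=\frac{2a_sc_i}{N_i}\,|M_i|^2,\qquad
c_q=C_F,\quad c_g=\frac12,\quad c_\gamma=\frac{e_k^2\alpha}{\alpha_s}.
\label{eq:norm}
\end{equation}
The LL kernels for evolution in $\ln\mu^2$ are
\begin{equation}
P_i=\frac{2a_sc_i}{N_i}\,\mathcal B_0(-4\Delta_i\lambda),\qquad
\mathcal B_0(x)=\sum_{n\ge0}\frac{B_n\,x^n}{(n!)^2},
\label{eq:P}
\end{equation}
where the $B_n$ are the Bernoulli numbers, with $B_1=-1/2$. For incoming
partons this is the result of Refs.~\cite{Vogt,Beneke}. For the photon it is
the $C_A=0$ form of the timelike kernel of Ref.~\cite{SIA}, and we rederive it
below.

The function $Y_i$ is the solution, vanishing at $a_s=0$, of
$\mathcal DY_i=P_i$, where
$\mathcal D=-\ep a_s\partial/\partial a_s+4a_s\Delta_iL$ at fixed $c_i$. As in
Ref.~\cite{Beneke}, split
\begin{equation}
F_i=\frac{\ep\nu}{\nu-1}\,e^{4a_s\Delta_iL/\ep}=F_i^-+F_i^+
\end{equation}
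into negative and non-negative powers of $\ep$. From
$\ep\nu/(\nu-1)=L^{-1}\sum_nB_n(-\ep L)^n/n!$ we get
$F_i^+|_{\ep=0}=\mathcal B_0(-4\Delta_i\lambda)/L$. Now $\mathcal DF_i=0$, so
$\mathcal DF_i^-=-\mathcal DF_i^+$. The left side has no positive powers of
$\ep$ and the right side has no negative ones. Both therefore equal
$-4a_s\Delta_i\mathcal B_0(-4\Delta_i\lambda)$, and
\begin{equation}
Y_i=-\frac{c_i}{2\Delta_iN_i}\,F_i^- .
\label{eq:Y}
\end{equation}

\paragraph{The solution.}
We claim that
\begin{align}
\hat W_{ab}=\frac{\nu B}{N\ep}\bigg\{&\sum_{i,j,R}w_{ij}^R\int_1^\nu d\xi\,
e^{-\kappa[\Delta_{ij}(1-\xi)^2+\delta_R(\nu-\xi)^2]}\notag\\
&-\sum_iw_i\int_0^\nu d\xi\,
e^{-\kappa\Delta_i[(1-\xi)^2-(\nu-\xi)^2]}\bigg\}.
\label{eq:trial}
\end{align}
Its $n$th order is $1/(N\ep^{2n-1})$ times a polynomial of degree at most $2n$
without constant term. Setting $\nu=0$ in $B$ and in the braces gives
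Eq.~(\ref{eq:bc}).

It also satisfies Eq.~(\ref{eq:mf}). The factors $B/(Z_aZ_b)$ and $G_i$ are
finite as $\ep\to0$. The first integral divided by $\ep$ is finite, as the
substitution $\xi=e^{\ep L\tau}$ with $0\le\tau\le1$ shows. The exponent in
the second integral is linear in $\xi$, so that term of Eq.~(\ref{eq:trial})
equals
\begin{equation}
-\sum_i\frac{w_iB}{4a_s\Delta_iN}\Big[G_i\,(F_i^-+F_i^+)
-\frac{\ep\nu}{\nu-1}\,e^{-\kappa\Delta_i(\nu-1)^2}\Big].
\label{eq:second}
\end{equation}
By Eqs.~(\ref{eq:norm}) and (\ref{eq:Y}), the $F_i^-$ part is exactly
$Z_aZ_b\sum_i\omega_iY_i$. The rest is $Z_aZ_b$ times a finite function.

Suppose the true cross section first differs from Eq.~(\ref{eq:trial}) at
order $n$. Both obey Eq.~(\ref{eq:mf}) with the same subtractions, so the
difference is finite. It has the form $\nu\,r(\nu)/(N\ep^{2n-1})$ with
$\deg r\le2n-1$, and $r(0)=0$ by Eq.~(\ref{eq:bc}). The lemma with $D=2n-1$
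gives $r=0$, which establishes Eq.~(\ref{eq:trial}).

It remains to confirm Eq.~(\ref{eq:P}) for the photon. For
$e^+e^-\to\gamma X$, put $C_a=C_b=0$ and $\delta_R=-\Delta_\gamma=-C_F$ in
Eq.~(\ref{eq:trial}). It becomes proportional to
$(\nu/\ep)\int_0^1d\xi\,e^{2\kappa C_F(\nu-1)(1-\xi)}$. This expression is
correct at lowest order, factorizes with the kernel (\ref{eq:P}), and has
degree $n$ in $\nu$ at order $n$. The true cross section also has degree at
most $n$, because this process has no scale $Q^2/N^2$~\cite{SIA,LAV}. At the
first order $n\ge2$ where the cross sections or the kernels differ, the
difference of the cross sections has at most a simple pole. Its polynomial is
then divisible by $\nu(\nu-1)^{2n-2}$, which has degree $2n-1>n$. So the
difference vanishes, and with it the simple pole that measures the difference
of the kernels.

\section{Results}
\label{sec:results}

We drop the $F_i^-$ terms from Eqs.~(\ref{eq:trial}) and (\ref{eq:second}),
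divide by $Z_aZ_b$ and let $\ep\to0$. The LL coefficient function is
\begin{equation}
\boxed{\begin{aligned}
\omega_{ab}(N)=\frac LN\,e^{(4C_a+4C_b-2C_F)\lambda}\bigg[
&\sum_R\int_0^1d\tau\,e^{-2\delta_R\lambda(1-\tau)^2}\,\Omega_R(\tau)\\
&-\sum_iw_i\,U(4\Delta_i\lambda)\bigg]
\end{aligned}}
\label{eq:main}
\end{equation}
where
\begin{gather}
\Omega_R(\tau)=\sum_{i,j}w^R_{ij}E_iE_j,\qquad
E_i=e^{-\Delta_i\lambda\tau^2},\\
U(x)=\frac{e^x\mathcal B_0(-x)-e^{-x/2}}{x}
=2+\frac{11}{12}x+\frac{23}{48}x^2+\dots
\end{gather}
The integral describes a soft quark inside the recoiling jet, with
$z=N^{-\tau}$. Each term in it is Gaussian in $\tau$ and integrates to error
functions. It reduces to exponentials when $\delta_R=-\Delta_{ij}$, as happens
in DIS.

\paragraph{Checks.}
Without a recoiling jet, the integral and the term $-2C_F\lambda$ are absent.
With $C_a=C_F$, $C_b=C_A$ and $w_a=2a_sC_F$, Eq.~(\ref{eq:main}) then becomes
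the Higgs coefficient function in Eq.~(28) of Ref.~\cite{LAV}. For one
incoming gluon, with $C_b=0$ and $\delta_R=-\Delta_g$, it becomes proportional
to $e^{2C_F\lambda}\mathcal B_0(4(C_A-C_F)\lambda)-e^{2C_A\lambda}$, the DIS
result of Ref.~\cite{Vogt}.

The NLO term can be integrated directly. Let $z_i=s_{ik}/s_{iJ}$ and
$w_{ij}=\sum_Rw^R_{ij}$. For a soft quark at any angle, the squared terms are
$w_i/z_i$. The interference of $i$ and $j$ is $1/(z_iz_j)$ times a linear
function of $p_k$ that vanishes along $p_i$ and $p_j$. It therefore equals
\[
w_{ij}\Big[\frac1{z_i}+\frac1{z_j}-\frac{\chi}{z_iz_j}\Big],\qquad
\chi=\frac{s_4\,s_{ij}}{s_{iJ}s_{jJ}} .
\]
The angular averages of $1/z_i$ and $\chi/(z_iz_j)$ have the leading poles
$-1/\ep$ and $-2\chi^{-\ep}/\ep$~\cite{vN}. This gives
$(L/N)(\sum_{i\ne j}w_{ij}-\sum_iw_i)$, which is Eq.~(\ref{eq:main}) at
$\lambda=0$.

\paragraph{Quark channels.}
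We now set $N_c=3$ and $w_0=8\pi\alpha\alpha_s^2C_F/N_c$. Take distinct
flavours with signed charges $e_a,e_b$, and let $k$ lie on the line of $b$. Up
to parity, the tree amplitudes that are singular for soft $k$ are~\cite{MP}
\begin{equation}
M\propto t^A_{Ja}t^A_{kb}\,\sa{nb}^2\left[
\frac{e_a}{\sa{bk}\sa{a\gamma}\sa{\gamma J}}
+\frac{e_b}{\sa{aJ}\sa{b\gamma}\sa{\gamma k}}\right],\qquad n=a\text{ or }J .
\end{equation}
The two terms belong to the emitters $b$ and $\gamma$. At $p_k=zp_J$, momentum
conservation makes the ratio of the second to the first $-e_bt/(e_au)$. The
two helicities give $|\sa{nb}|^4=s^2$ and $t^2$, and Eq.~(\ref{eq:norm}) fixes
the normalization. Adding the case $a\leftrightarrow b$, we find
\begin{gather}
\Omega_R=w_0\,p_R\big[(s^2+t^2)\,\phi_a^2+(s^2+u^2)\,\phi_b^2\big],\\
\phi_a=\frac{e_aE_q}{t}-\frac{e_bE_\gamma}{u},\qquad
\phi_b=\frac{e_bE_q}{u}-\frac{e_aE_\gamma}{t}.\notag
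\end{gather}
The colour fractions $p_R$ are proportional to $\dim R\,(\T_J\cdot\T_k)^2$:
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{qq,\ qq'}&\multicolumn{2}{c}{q\bar q'}\\
R&\bar{\mathbf3}&\mathbf6&\mathbf1&\mathbf8\\ \hline
p_R&2/3&1/3&8/9&1/9\\
\delta_R&0&2&-4/3&5/3
\end{array}
\]

For identical quarks one subtracts the amplitude with $a\leftrightarrow b$. It
interferes only in the $s^2$ helicity configuration. There the exchange turns
$\phi_a$ into $-\phi_b$, and multiplies the colour factor by $+1$ for
$\mathbf6$ and $-1$ for $\bar{\mathbf3}$. With the upper sign for $\mathbf6$,
\begin{equation}
\Omega_R=w_0\,p_R\big[t^2\phi_a^2+u^2\phi_b^2+s^2(\phi_a\pm\phi_b)^2\big].
\end{equation}
The diagonal weights are
\begin{align}
w_a+w_b&=w_0\Big[e_a^2\,\frac{s^2+t^2}{t^2}+e_b^2\,\frac{s^2+u^2}{u^2}\Big],
\notag\\
w_\gamma&=w_0\Big[e_b^2\,\frac{s^2+t^2}{u^2}+e_a^2\,\frac{s^2+u^2}{t^2}
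-\frac{2e_a^2s^2}{3tu}\Big],
\end{align}
where the last term is present for identical quarks only.

\paragraph{The gluon channel.}
Let $(\sigma,\rho)$ be an ordering of the two gluons, and let $n$ be the boson
of negative helicity. The coefficient of $(t^\sigma t^\rho)_{Jk}$ is
proportional to~\cite{MP}
\[
\frac{\sa{Jn}^3\sa{kn}}
{\sa{J\sigma}\sa{\sigma\rho}\sa{\rho k}\sa{J\gamma}\sa{\gamma k}} .
\]
At $p_k=zp_J$ this is odd under $\sigma\leftrightarrow\rho$, and its square is
proportional to $s_{Jn}^4$. The identity
$\sa{kn}\sa{\gamma\rho}=\sa{n\rho}\sa{k\gamma}-\sa{n\gamma}\sa{k\rho}$
separates the emitters $\rho$ and $\gamma$. For $(\sigma,\rho)=(a,b)$,
inserting the factors $E_i$ multiplies the amplitude by $E_g$, $E_\gamma$ and
$-(sE_g+tE_\gamma)/u$ for $n=\gamma$, $b$ and $a$ respectively. The
antisymmetric octet, symmetric octet and singlet parts of $t^at^b$ carry the
fractions $9/16$, $5/16$ and $1/8$ of its squared norm. With
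$w_0'=w_0\sum_qe_q^2/C_F$,
\begin{align}
\Omega_{\mathbf1}&=\frac{w_0'S_-}{8s^2tu},\qquad
\Omega_{\mathbf8}=\frac{w_0'(9S_++5S_-)}{16s^2tu},\\
S_+&=4s^4E_g^2+u^2[sE_g+(t-u)E_\gamma]^2+t^2[sE_g+(u-t)E_\gamma]^2,\notag\\
S_-&=s^2(t^2+u^2)(E_g-E_\gamma)^2,\notag
\end{align}
and
\begin{equation}
w_a+w_b=w_0'\,\frac{2s^2+t^2+u^2}{tu},\qquad
w_\gamma=w_0'\,(t^2+u^2)\Big(\frac1{tu}-\frac9{4s^2}\Big).
\end{equation}
In every channel the normalization was fixed from the Compton process alone.
The weights $w_\gamma$ then reproduce the Born cross sections for
$qq'\to qq'$, $qq\to qq$ and $gg\to q\bar q$, as Eq.~(\ref{eq:norm}) requires.
This checks the separation into emitters and the colour decomposition.

\paragraph{Central photons.}
At $t=u$, the result for identical quarks is
$\omega_{qq}=-\frac{104}{3}w_0e_q^2\,(L/N)\,K(\lambda)$, with
\begin{align}
K(\lambda)&=\frac{3\,e^{8\lambda}}{104}\bigg[
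10\,U\Big(\frac{20\lambda}3\Big)+\frac{22}3\,U\Big(\frac{16\lambda}3\Big)
\notag\\
&\qquad\qquad-\int_0^1d\tau\Big(\frac43+6e^{-4\lambda(1-\tau)^2}\Big)
(E_q-E_\gamma)^2\bigg]\notag\\
&=1+\frac{5053}{468}\,\lambda+\frac{111263}{1755}\,\lambda^2+\dots
\label{eq:K}
\end{align}
For distinct quarks,
\begin{align}
\omega_{qq'}=-10w_0\frac LN\,e^{8\lambda}\Big\{&(e_a+e_b)^2\notag\\
&+\Big[\frac{11}2(e_a^2+e_b^2)+\frac{13}9(e_a-e_b)^2\Big]\lambda+\dots\Big\},
\end{align}
and for $q\bar q'$ the number $13/9$ is replaced by $1/3$. Interference makes
the NLO logarithm of the $ud$ channel small. The cancellation does not persist
at higher orders, and the series is proportional to
$1+\frac{97}2\lambda+\dots$

\paragraph{The gluon PDF.}
Take moments of the $pp$ cross section $p_T^3\,d\sigma/dp_T$ in $x_T^2$, where
$x_T=2p_T/\sqrt S$ and $\sqrt S$ is the collision energy. At partonic rapidity
$y$ the partonic variable is $\hat x_T^2=(1-s_4/s)^2/\cosh^2y$. Large $N$ thus
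selects $t=u$, and gives $\omega_{ab}(2N)$ times a factor common to all
channels. The Compton coefficient function in the same normalization is
\begin{equation}
\omega_{qg}=\frac{5w_0e_q^2}{4a_sC_F}\,e^{44\lambda/3}.
\end{equation}
Neglecting antiquarks and the $gg$ luminosity, the direct component is
proportional to $g_N+\delta g_N$, where
\begin{equation}
\delta g_N=\frac{\sum_{q,q'}q_N\,q'_N\;\omega_{qq'}(2N)}
{2\sum_qq_N\,\omega_{qg}}
\label{eq:dg}
\end{equation}
and both sums in the numerator run over $u$ and $d$. Up to logarithms,
$\delta g_N$ is of order $u_N/N$, which is the expected size of $g_N$ itself.

An NLO+NLL analysis such as Ref.~\cite{Sato} keeps only the first term of
$\omega_{qq'}$ and attributes the rest to the gluon. For a given fragmentation
component, and with the up quark dominant, the gluon it extracts is displaced
at LL accuracy by
\begin{equation}
g_N-g_N^{\rm NLO+NLL}=\frac{104}{45}\,\frac{\alpha_s}{\pi}\,\frac{\ln N}{N}\,
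e^{-44\lambda/3}\,\big[K(\lambda)-1\big]\,u_N .
\label{eq:bias}
\end{equation}
For $\alpha_s=0.2$ and $N=10$, the second and third terms of Eq.~(\ref{eq:K})
are $0.91$ and $0.45$. They give a shift of about $0.013\,u_N$, or $13\%$ of a
gluon with $g_N=u_N/N$. This indicates only the scale of the effect, since
subleading logarithms are not negligible at $\ln N\simeq2.3$.

Reweighting does not account for this shift. Suppose a Gaussian prior for
$g_N$ of variance $\sigma_{uw}^2$ is reweighted with $e^{-\chi^2/2}$ for a
measurement of variance $\sigma^2$. Then
$\sigma_{rw}^{-2}=\sigma_{uw}^{-2}+\sigma^{-2}$, and the measurement enters the
mean with weight $1-\sigma_{rw}^2/\sigma_{uw}^2$. The more the photon data
narrow the uncertainty band, the more fully its centre inherits the
displacement (\ref{eq:bias}).

\section{Conclusion}
\label{sec:conclusion}

We have summed to all orders the leading threshold logarithms of the direct
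photon channels that open at NLO. The derivation rests on mass factorization,
infrared factorization and the standard expansion by regions. It extends
soft-quark resummation to a hadronic process with a recoiling jet, and it
contains the DIS and Higgs results as limits. If $g_N\sim u_N/N$ and the
antiquarks are smaller still, Eq.~(\ref{eq:main}) together with the known
Compton and fragmentation terms gives the complete LL $pp$ cross section at
its leading power in $1/N$.

The result is analytic and limited to leading logarithms. We have not treated
the $1/N$ corrections to the $qg$ and $q\bar q$ channels, compared with a
numerical NNLO calculation, or repeated the reweighting of the UA6 data.
Equations~(\ref{eq:main}) and (\ref{eq:dg}) can be added to a moment-space
calculation for that purpose, after subtracting their NLO term.

\end{document}
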